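\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Yb}{\bar Y}
\newcommand{\Tt}{\tilde T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\pa}{\partial}

\title{The $a$-function for $\cN=2$ Chern-Simons-matter theories to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $a$-function for the general $\cN=2$ Chern-Simons-matter theory is known at next-to-leading order, and recent general arguments give gradient flow with a symmetric metric to all orders. We show that supersymmetry implies considerably more. To all orders in perturbation theory the metric may be chosen Hermitian, and the $a$-function takes the form $F(\gamma)-\Lambda\circ\beta$, where $F$ is the free energy given by localisation. Moreover the anomalous dimension $\gamma$ obeys an exact equation which extends $F$-extremisation away from fixed points. At four loops this equation imposes six conditions on the Yukawa-dependent coefficients, where gradient flow imposes two. It reveals two errors in the existing four-loop result and supplies the missing Yukawa-independent terms. We also test it at six loops.
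\end{abstract}

\section{Introduction}

The strongest form of the irreversibility expressed by the $c$-theorem \cite{Zam} and the $a$-theorem \cite{Cardy} is that the renormalisation group (RG) flow is a gradient flow \cite{WZ}. For couplings $g^I$ this means that
\begin{equation}
\pa_I A=T_{IJ}\beta^J
\label{grad}
\end{equation}
with a positive $T_{IJ}$. In even dimensions an equation of this form follows from the Weyl anomaly \cite{JO90}. In three dimensions that argument is unavailable, and the quantity which orders fixed points is the free energy $F$ on the sphere \cite{Fthm,KPS}.

Solutions of Eq.~\eqref{grad} in three dimensions were first found order by order \cite{JJP}; see also Ref.~\cite{recent}. For the general $\cN=2$ Chern-Simons-matter theory, Gracey, Jack, Poole and Schr\"oder \cite{GJPS} constructed $A$ at next-to-leading order. They found that this requires two conditions on the four-loop anomalous dimension, which they verified, and they asked for an all-orders proof and for the relation to $F$. Recently Benfatto, Pannell and Stergiou \cite{BPS} and Reehorst \cite{Ree} have derived Eq.~\eqref{grad} to all orders from a conformal Ward identity on the sphere, with a symmetric $T_{IJ}$ and with $A=F$ at fixed points. Chern-Simons-matter theories lie outside the setting of Ref.~\cite{Ree}, but the argument of Ref.~\cite{BPS} is general, and we take it as the benchmark. It makes no use of a complex structure on the couplings, and it does not relate $A$ to any exactly calculable quantity away from fixed points.

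With supersymmetry a more precise structure has long been suspected. In four dimensions, extending $a$-maximisation by Lagrange multipliers \cite{Kut} suggests an exact form for the $a$-function. Jack and Osborn \cite{JO13} showed that such a form gives gradient flow if the anomalous dimension obeys a certain condition, the $\Lambda$-equation, which has been checked at low orders \cite{JO13,JP14}. A Lagrange multiplier extension of $F$-maximisation was proposed in Refs.~\cite{AS,KPS}. To our knowledge no equation of this kind has been derived to all orders for general couplings.

Here we derive one in three dimensions. Let $Y$ be the superpotential coupling, $\gamma$ the anomalous dimension matrix, and $F(t)$ the free energy given by localisation for R-charges $\frac12+t$. We write $\xi*Y$ for the action of a flavour matrix $\xi$ on $Y$, so that $\beta_Y=\gamma*Y$, and $\circ$ for contraction of indices. Our result is that, to all orders, there are power series $A$, $T$, $\Lambda$, $\Theta$ in the couplings, with $A$ real and $\Theta(\xi)$ linear in $\xi$, such that
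\begin{gather}
d_YA=dY\circ T\circ\beta_{\Yb},\qquad d_{\Yb}A=\beta_Y\circ T\circ d\Yb,\qquad T=T^\dagger,
\label{herm}\\
A=F(\gamma)-\Lambda\circ\beta_Y,
\label{exactA}\\
\xi\cdot\pa F(\gamma)=\Lambda\circ(\xi*Y)+\Theta(\xi)\circ\beta_Y\quad\text{for every flavour matrix }\xi,
\label{Lam}
\end{gather}
and $T$ is positive definite at weak coupling.

Eq.~\eqref{herm} says that the $dY\,dY$ and $d\Yb\,d\Yb$ components allowed in a symmetric metric are never needed. Eq.~\eqref{Lam} is strictly stronger than gradient flow. Although we do not know $\Lambda$ and $\Theta$ in closed form, their existence fixes coefficients in $\gamma$ about which Eq.~\eqref{grad} says nothing.

We borrow from Refs.~\cite{BPS,Ree} the use of a Ward identity on the sphere, and from Ref.~\cite{BPS} the elimination of a mass source by a stationarity condition. Our Ward identity is a different one, that of an unbroken supersymmetry, and we combine it with an extension away from fixed points of Jafferis' argument for $F$-extremisation \cite{Jaf}.

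Section 2 describes the theory and states our assumption about its renormalisation. Section 3 contains the proof of Eqs.~\eqref{herm}--\eqref{Lam}. In Section 4 we work out the consequences at four and six loops and compare them with Feynman diagrams, and Section 5 contains our conclusions. Conventions and integrals are collected in two appendices.

\section{General framework and lowest-order results}

We use the notation of Ref.~\cite{GJPS}. The gauge group $G$ is simple, the chiral superfields $\Phi_i$ lie in an arbitrary representation with generators $R_A$, and the action is
\begin{equation}
S=k\,S_{CS}(V)+\int d^3x\,d^4\theta\,\bar\Phi e^{V_AR_A}\Phi
+\Big(\int d^3x\,d^2\theta\,\tfrac1{4!}Y^{ijkl}\Phi_i\Phi_j\Phi_k\Phi_l+\text{h.c.}\Big).
\end{equation}
A flavour matrix is a matrix $\xi_i{}^j$ commuting with all the $R_A$. It acts on the couplings by
\begin{equation}
(\xi*Y)^{ijkl}=\xi_m{}^iY^{mjkl}+\text{3 terms},\qquad
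(\Yb*\xi)_{ijkl}=\xi_i{}^m\Yb_{mjkl}+\text{3 terms}.
\end{equation}
The level $k$ does not run, and the non-renormalisation theorem gives $\beta_Y=\gamma*Y$ and $\beta_{\Yb}=\Yb*\gamma$. We take $\gamma$ to be Hermitian, since an anti-Hermitian part would only generate a flavour rotation. At two loops \cite{GJPS}
\begin{equation}
(8\pi)^2\gamma^{(2)}=\tfrac13Y_2-k^{-2}\big(2C_R^2+\Tt C_R\big),
\label{two}
\end{equation}
where
\begin{gather}
(Y_2)_i{}^j=\Yb_{iklm}Y^{jklm},\qquad C_R=R_AR_A,\qquad \tr(R_AR_B)=T_R\delta_{AB},\nonumber\\
f_{ACD}f_{BCD}=C_G\delta_{AB},\qquad \Tt=T_R-C_G .
\end{gather}
In explicit results we suppress the factors of $8\pi$ and $k$ which accompany the loop order.

For $Y=0$ and R-charges $\frac12+t$, with $t$ a Hermitian flavour matrix, localisation \cite{KWY,Jaf,HHL} gives the partition function on $S^3$ as an integral over the Lie algebra. Up to a phase and a $t$-independent factor,
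\begin{equation}
Z(t)=\int dv\;e^{4\pi^2ik\,v_Av_A}\,{\det}_{\rm ad}\Big(\frac{\sinh\pi v}{\pi v}\Big)\,
e^{\tr\,\ell(\frac12-t+iv_AR_A)},\qquad \ell'(z)=-\pi z\cot\pi z,
\label{loc}
\end{equation}
with $k$ normalised as in Eq.~\eqref{two}. Local counterterms affect only the phase \cite{CDFKS}, and complex conjugation is equivalent to $k\to-k$. We define $F(t)=-\ln|Z(t)|$.

We now introduce background fields. We promote $Y$ to a chiral multiplet of weight zero, and we gauge the flavour group with a background vector multiplet $U$, whose bosonic components are $(b_\mu,\sigma,D)$. We also couple the theory to new minimal supergravity \cite{sugra}, that is, to conformal supergravity together with a real linear compensator $\cG$ of weight one. The classical action is superconformal, so $\cG$ enters only through the renormalisation scale $\mu\cG$.

\emph{We assume that the theory in this background is renormalised, order by order in $Y$, $\Yb$ and $1/k$, by local Hermitian counterterms in a mass-independent scheme which respects the gauge symmetries, local supersymmetry, and parity combined with $k\to-k$.} This is the supersymmetric counterpart of the finiteness and locality assumptions of Refs.~\cite{BPS,Ree}. Our results hold in any such scheme, as identities between formal power series. Parity implies in particular that $\gamma$ is even in $k$.

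The local RG equation is very simple in superspace (compare Ref.~\cite{super}). By locality, a variation $\delta\ln\cG=\rho$ inserts the superspace integral of $\rho$ times a gauge-invariant superfield of dimension one and R-charge zero. Since $\Phi$ has dimension $\frac12$, this superfield consists of a function of the background fields and a term $\bar\Phi\xi e^V\Phi$, in which $\xi$ depends on $Y$, $\Yb$, $U$ but not on their derivatives. Taking $\rho$ constant identifies $\xi$ in terms of $\gamma$. The free energy is therefore invariant, up to a local functional of the background, under
\begin{equation}
\delta\ln\cG=\rho,\qquad \delta e^U=-2\rho\,e^U\gamma(Y,\Yb,U),\qquad\delta Y=\delta\Yb=0 .
\label{lrg}
\end{equation}

We work on the round sphere of unit radius with $\mu=1$. An $SO(4)$-invariant compensator with lowest component one is specified by its $\theta\bar\theta$ component, a constant $H$ of dimension one. The vector multiplet $U=-2t\ln\cG$ converts the kinetic term into that of fields with R-charge $\frac12+t$, and we normalise $H$ so that this multiplet has $\sigma=tH$. The supersymmetric sphere then has $H=i$, and on it this multiplet has $\sigma=-D=it$ \cite{HHL,CDFKS,sugra}.

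For arbitrary constant values of the scalars we define
\begin{equation}
w(Y,\Yb;H,\sigma,D)=-\tfrac12\big(\ln Z_k+\ln Z_{-k}\big).
\end{equation}
The same definition applies when the other background components are switched on. At $H=i$ we write
\begin{equation}
\sigma=it,\qquad D=i(u-t),
\label{tu}
\end{equation}
and denote the function by $w(t,u)$. We do not require the background to preserve supersymmetry, which it does only if $u=0$ and $t*Y=\Yb*t=0$. With the additive constant chosen suitably, localisation states that
\begin{equation}
w(t,0)\big|_{Y=\Yb=0}=F(t).
\label{bc}
\end{equation}

Finally we need the free theory, $Y=1/k=0$. The scalar operator has eigenvalues $n^2-\frac14+\sigma^2+iD$ with multiplicity $n^2$. The fermion operator has eigenvalues $\pm(n+\frac12)+i\sigma$ with multiplicity $n(n+1)$. With zeta-function regularisation the terms linear in the masses vanish, and to quadratic order
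\begin{equation}
w=\text{const}+\tfrac{\pi^2}8\,\tr\big(\sigma^2+D^2\big)
=\text{const}-\tfrac{\pi^2}8\,\tr\big[t^2+(t-u)^2\big].
\label{free}
\end{equation}

\section{Consistency conditions to all orders}

In this section we derive one property of $w$ from parity and a second from supersymmetry. We then combine them to prove Eqs.~\eqref{herm}--\eqref{Lam}.

\paragraph{Parity.}
A reflection of the sphere reverses $k$, $H$ and $\sigma$ and preserves $D$. Any phase acquired by $Y$ can be undone by a flavour rotation. Hence
\begin{equation}
w(Y,\Yb;H,\sigma,D)=w(Y,\Yb;-H,-\sigma,D).
\label{par}
\end{equation}
Now apply Eq.~\eqref{lrg} with $\rho=dH\,\pa_H\ln\cG$. This superfield has only $\theta\bar\theta$ and $\theta^2\bar\theta^2$ scalar components, so the variation of $U$ affects only $\sigma$ and $D$. Our normalisation of $H$ gives $d\sigma=\gamma\,dH$. By dimensional analysis $dD=\eta\,dH$, where $\eta$ is linear and homogeneous in $H$ and $\sigma$, with coefficients built from $\gamma$ and its derivatives. Both $\gamma$ and $\eta$ are even in $k$, so
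\begin{equation}
\big(\pa_H+\gamma\cdot\pa_\sigma+\eta\cdot\pa_D\big)w=\text{local terms}.
\label{char}
\end{equation}
The local terms form a polynomial of dimension two in $H$, $\sigma$, $D$ and the curvature, and are therefore even under $(H,\sigma)\to(-H,-\sigma)$. The left-hand side is odd by Eq.~\eqref{par}. Both sides must vanish.

Integrating Eq.~\eqref{char} along its characteristics from $H=i$ to $H=0$ gives
\begin{equation}
w(Y,\Yb;i,\sigma,D)=w\big(Y,\Yb;0,\sigma-i\gamma,D+P(\sigma)\big),
\label{frame}
\end{equation}
where $P$ depends on $\sigma$ and the couplings but not on $D$. By Eq.~\eqref{par}, the right-hand side is even in the argument $\sigma-i\gamma$ when the last argument is held fixed. At $\sigma=i\gamma$ its total derivative with respect to $\sigma$ therefore comes only from $P$, and is a linear combination of derivatives with respect to $D$. In the variables of Eq.~\eqref{tu} we have shown that, for any couplings and any $u$,
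\begin{equation}
\pa_uw(\gamma,u)=0\quad\Longrightarrow\quad\pa_tw(\gamma,u)=0 .
\label{lemma}
\end{equation}

\paragraph{Supersymmetry.}
At $H=i$ the functional $w$ is invariant under $SU(2|1)\times SU(2)$, acting on the background chiral and vector multiplets. Choose supercharges $Q$, $\bar Q$ of opposite R-charge and opposite spin. Consider the backgrounds which are invariant under the $SU(2)$ factor, and also under the combination of rotation and R-symmetry appearing in $\{Q,\bar Q\}$. These symmetries commute with $Q$ and $\bar Q$, so the supercharges act within this finite-dimensional family.

As shown in Appendix A, the family contains the constants $Y,\Yb,\sigma,D$, one mode $b$ of the flavour gauge field, and one mode of each of the fermions $\psi,\bar\psi$ (the partners of $Y,\Yb$) and $\lambda,\bar\lambda$ (the flavour gauginos). We set
\begin{equation}
\phi=t+b,\qquad\varphi=t-b,\qquad u=t-iD+2b,
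\label{vars}
\end{equation}
which agrees with Eq.~\eqref{tu} at $b=0$. The non-zero variations are
\begin{align}
Q\Yb&=\bar\psi,& Q\psi&=\phi*Y,& Q\varphi&=\bar\lambda,& Q\lambda&=cu+\tfrac12\delta_\phi\varphi,& Qu&=-\tfrac1{2c}\delta_\phi\bar\lambda,\nonumber\\
\bar QY&=\psi,& \bar Q\bar\psi&=-\Yb*\phi,& \bar Q\varphi&=\lambda,& \bar Q\bar\lambda&=-cu+\tfrac12\delta_\phi\varphi,& \bar Qu&=\tfrac1{2c}\delta_\phi\lambda .
\label{alg}
\end{align}
Here $\delta_\phi=\{Q,\bar Q\}$ is the flavour transformation with parameter $\phi$, which acts on matrices by a commutator. The value of the non-zero constant $c$ will not matter.

By R-symmetry the expansion of the functional in the fermionic modes begins
\begin{equation}
w-\begin{pmatrix}\psi&\lambda\end{pmatrix}
\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix}
\begin{pmatrix}\bar\psi\\\bar\lambda\end{pmatrix}+\dots,
\end{equation}
where the $M_{rs}$ are integrated two-point functions of fermionic operators, including contact terms. We apply $Q$ and $\bar Q$, keep the terms linear in the fermions, and set $b=0$, so that $\phi=\varphi=t$ and $\delta_\phi\varphi=0$. This gives
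\begin{align}
\pa_{\Yb}w&=(t*Y)M_{11}+c\,uM_{21},& \bar\nabla w&=(t*Y)M_{12}+c\,uM_{22},
\label{WQ}\\
\pa_Yw&=M_{11}(\Yb*t)+cM_{12}u,& \nabla w&=M_{21}(\Yb*t)+cM_{22}u,
\label{WQb}
\end{align}
where
\begin{equation}
\bar\lambda\cdot\bar\nabla=\bar\lambda\cdot\pa_\varphi-\tfrac1{2c}(\delta_t\bar\lambda)\cdot\pa_u,\qquad
\lambda\cdot\nabla=\lambda\cdot\pa_\varphi+\tfrac1{2c}(\delta_t\lambda)\cdot\pa_u .
\end{equation}

A rotation of the sphere reverses $b$ and preserves the scalars. Hence $\pa_bw$, taken at fixed $\sigma$ and $D$, vanishes at $b=0$. It follows that $\nabla w$ and $\bar\nabla w$ are linear combinations of the derivatives $\pa_tw$ and $\pa_uw$ of $w(t,u)$; explicitly, $\pa_\varphi w=(\frac12\pa_t+\pa_u)w$.

In the free theory Eq.~\eqref{free} then gives $\bar\nabla w=-\frac{\pi^2}8u$ to linear order. Comparing with Eq.~\eqref{WQ}, the leading term of $cM_{22}$ is $-\frac{\pi^2}8$ times the trace form. Thus $M_{22}$ is invertible as a power series.

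\paragraph{Gradient flow.}
By Eq.~\eqref{free}, $\pa_u^2w$ is also invertible. The equation $\pa_uw(\gamma,u)=0$ therefore has a unique power series solution $u_*(Y,\Yb)$ vanishing in the free theory. We define
\begin{equation}
A=w(\gamma,u_*).
\label{Adef}
\end{equation}
By Eq.~\eqref{lemma}, $w$ is stationary in both $t$ and $u$ at this point. This has two consequences. First, the derivatives of $\gamma$ and $u_*$ drop out of $dA$, so that $\pa_YA=\pa_Yw$ and $\pa_{\Yb}A=\pa_{\Yb}w$. Second, $\nabla w=\bar\nabla w=0$, so that Eqs.~\eqref{WQ} and \eqref{WQb} give
\begin{equation}
c\,u_*=-\beta_YM_{12}M_{22}^{-1},\qquad c\,u_*=-M_{22}^{-1}M_{21}\beta_{\Yb}.
\label{ustar}
\end{equation}
Substituting these into the remaining two identities, we find
\begin{equation}
\pa_{\Yb}A=\beta_YT,\qquad\pa_YA=T\beta_{\Yb},\qquad T=M_{11}-M_{12}M_{22}^{-1}M_{21},
\label{schur}
\end{equation}
with the same $T$ in both equations.

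By Eq.~\eqref{frame}, $A$ is the stationary value with respect to $D$ of $w(Y,\Yb;0,0,D)$. For a Hermitian scalar mass matrix $iD$ this function is real, because conjugation of the functional integral reverses $k$. Hence $A$ is real. Conjugating Eq.~\eqref{schur} then shows that $T^\dagger$ satisfies both equations as well. Replacing $T$ by $\frac12(T+T^\dagger)$ proves Eq.~\eqref{herm}.

\paragraph{The $\Lambda$-equation.}
Invariance under the overall $U(1)$ flavour rotation implies that $w$ is independent of $Y$ when $\Yb=0$. We may therefore integrate the first of Eqs.~\eqref{WQ} at $u=0$ along the ray $x\Yb$, $0\le x\le1$, starting from Eq.~\eqref{bc}. For arbitrary $t$ this gives
\begin{equation}
w(t,0)=F(t)-L(t)\circ(t*Y),\qquad L(t)=-\int_0^1dx\,M_{11}(Y,x\Yb;t,0)\,\Yb .
\label{ray}
\end{equation}
Next write $w(t,u)=w(t,0)+u\cdot N(t,u)$, with $N=\int_0^1dx\,(\pa_uw)(t,xu)$. The first of Eqs.~\eqref{ustar} gives
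\begin{equation}
w(t,u_*)=F(t)-L(t)\circ(t*Y)-S(t)\circ\beta_Y,\qquad S(t)=c^{-1}M_{12}M_{22}^{-1}N(t,u_*),
\label{wt}
\end{equation}
where $M_{12}$ and $M_{22}$ are evaluated at $(\gamma,u_*)$.

The condition $\pa_uw=0$ expresses $N(\gamma,u_*)$ as $u_*$ contracted with derivatives of $N$. Using Eq.~\eqref{ustar} once more, we have $S(\gamma)=S'\circ\beta_Y$ for a power series $S'$. Now define
\begin{equation}
\Lambda=L(\gamma)+S(\gamma),\qquad
\Theta(\xi)=\xi\cdot\pa_t(L+S)\big|_{t=\gamma}-(\xi*Y)\circ S' .
\label{LTdef}
\end{equation}
The value of Eq.~\eqref{wt} at $t=\gamma$ is then Eq.~\eqref{exactA}, and the vanishing of its $t$-derivative there is Eq.~\eqref{Lam}.

It remains to check positivity. In the free theory $M_{11}$ is invariant under all unitary rotations of the $\Phi_i$, and so equals a number $m$ times the identity. The blocks $M_{12}$ and $M_{21}$ vanish there by $U(1)$ invariance. Thus $T=m+\dots$ and $\Lambda=-m\Yb+\dots$. By Eqs.~\eqref{two} and \eqref{free}, the term of order $Y\Yb$ in Eq.~\eqref{Lam} reads $-\frac{\pi^2}6\tr(\xi Y_2)=-4m\,\tr(\xi Y_2)$. Therefore
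\begin{equation}
T=\tfrac{\pi^2}{24}+\dots,
\end{equation}
which completes the proof.

At a fixed point Eq.~\eqref{exactA} gives $A=F(\gamma)$, the free energy of the superconformal theory. Eq.~\eqref{Lam} reduces there to $F$-extremisation over the unbroken symmetries, those with $\xi*Y=0$. Away from fixed points, $\gamma$ extremises $F(t)-[\Lambda+\Theta(t-\gamma)]\circ(t*Y)$, and $A$ is the extremal value. This is the sense in which the Lagrange multiplier proposal of Refs.~\cite{AS,KPS} holds to all orders.

\section{Four-loop and six-loop calculations}

In this section we extract explicit conditions from Eq.~\eqref{Lam}. Each term in $w$ and $M_{rs}$ is a connected contraction of couplings and generators, with a coefficient independent of the theory. Inverting $M_{22}$ and solving for $u_*$ only join such contractions along chiral lines. Hence $\Lambda\circ(\xi*Y)$ is a sum of connected vacuum graphs with one $Y$ replaced by $\xi*Y$. Likewise $\Theta(\xi)\circ\beta_Y$ is a sum of such graphs with $\xi$ on one line and one $Y$ replaced by $\beta_Y$.

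For the left-hand side we write $\xi\cdot\pa F(t)=-\frac{\pi^2}2\tr[\xi\,\cP(t)]$. Counting $t$ as a two-loop quantity, the expansion of Eq.~\eqref{loc} in Appendix B gives, through four loops,
\begin{align}
\cP(t)&=t+2C_R^2+\Tt C_R-2t^2+\cL t+\cP_4+\dots,\nonumber\\
\cL t&=-\pi^2\big[2C_R^2+(\tfrac12\Tt-\tfrac16C_G)C_R\big]t-4\,\tr(tR_AR_B)R_AR_B,
\label{Pexp}
\end{align}
where $\cP_4$ is independent of $t$. At two loops Eq.~\eqref{Lam} reproduces the gauge terms of Eq.~\eqref{two}.

For an operator $O$ acting on the four indices of $Y$, let $[O]_i{}^j=\Yb_{iklm}(OY)^{jklm}$. A subscript $(r)$ indicates the index on which a matrix acts, and we abbreviate $C_r=C_{R(r)}$ and $\Omega_{rs}=R_{A(r)}R_{A(s)}$. The four-loop anomalous dimension is $\gamma^{(4)}=\sum_ig_i\gamma_i+\gamma_0$, where $\gamma_0$ is independent of $Y$ and the basis of Ref.~\cite{GJPS} is\footnote{We order the generators in $\gamma_7$ in the way required by the group factors in rows (i)--(l) of Table 7 of Ref.~\cite{GJPS}.}
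\begin{gather}
\gamma_1=[Y_{2(2)}],\qquad(\gamma_2)_i{}^j=\Yb_{ipqr}Y^{pqmn}\Yb_{mnkl}Y^{klrj},\qquad\gamma_3=[C_1^2],\qquad\gamma_4=[C_2^2],\nonumber\\
\gamma_5=[C_1C_2],\qquad\gamma_6=[C_2C_3],\qquad\gamma_7=[\Omega_{12}^2],\qquad\gamma_8=[\Omega_{23}^2],\nonumber\\
\gamma_9=[C_1],\qquad\gamma_{10}=[C_2],\qquad\gamma_{11}=\tr(Y_2R_AR_B)R_AR_B .
\end{gather}
The coefficients $g_9$ and $g_{10}$ are linear in $\Tt$ and $C_G$. The Yukawa-dependent four-loop part of $\cP(\gamma)$ is
\begin{equation}
\sum_ig_i\gamma_i-\tfrac29Y_2^2+\big(\tfrac83-\tfrac23\pi^2\big)\gamma_3
+\big[\big(\tfrac43-\tfrac16\pi^2\big)\Tt+\tfrac1{18}\pi^2C_G\big]\gamma_9-\tfrac43\gamma_{11}.
\label{lhs}
\end{equation}

On the right-hand side, gauge invariance reduces the vacuum graphs at this order to the traces of $Y_2^2$, $\gamma_2$, $\gamma_3$, $\gamma_5$, $\gamma_7$ and $\gamma_9$. Replacing one $Y$ by $\xi*Y$ gives multiples of the traces of $\xi$ with
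\begin{equation}
Y_2^2+3\gamma_1,\quad\gamma_2,\quad\gamma_3+3\gamma_4,\quad\gamma_5+\gamma_6,\quad\gamma_7+\gamma_8,\quad\gamma_9+3\gamma_{10}.
\label{span}
\end{equation}
The $\Theta$ term is proportional to $(\Yb*\xi)\circ\beta_Y^{(2)}$, which is a combination of the same structures. Eq.~\eqref{lhs} must therefore lie in the span of Eq.~\eqref{span}, and this requires
\begin{gather}
g_5=g_6,\qquad g_7=g_8,
\label{old}\\
g_1=-\tfrac23,\qquad g_{11}=\tfrac43,\qquad g_3-\tfrac13g_4=\tfrac23\pi^2-\tfrac83,\nonumber\\
g_9-\tfrac13g_{10}=\big(\tfrac16\pi^2-\tfrac43\big)\Tt-\tfrac1{18}\pi^2C_G .
\label{new}
\end{gather}
Eqs.~\eqref{old} are the two gradient flow conditions of Ref.~\cite{GJPS}. The four conditions in Eq.~\eqref{new} are additional.

The result printed in Ref.~\cite{GJPS} does not satisfy Eq.~\eqref{new}. The discrepancy comes from two slips, which do not affect Eq.~\eqref{old} and which can be confirmed without using our argument.

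First, Table 7 of that paper lists contributions to the two-point function. The counterterm is their negative, so $\gamma^{(4)}$ is $+2$ times the sum of their simple poles, whereas the printed result is $-2$ times this sum. We confirm the sign in Appendix B by computing $g_1=-\frac23$ directly.

Second, diagrams (f) and (g) have a two-gauge-field vertex on one internal line, joined by both propagators to a second internal line. Their group factor is
\begin{equation}
\big[\tfrac12\{R_A,R_B\}_{(2)}(R_AR_B)_{(3)}\big]=\big[\Omega_{23}^2+\tfrac14C_G\Omega_{23}\big]
=\gamma_8+\tfrac1{24}C_G\gamma_9-\tfrac18C_G\gamma_{10},
\end{equation}
since gauge invariance gives $[\Omega_{23}]=\frac16\gamma_9-\frac12\gamma_{10}$. The $C_G$ terms in the table are twice as large.

With these two changes, and with the momentum integrals of Ref.~\cite{GJPS} unaltered, the sum of the diagrams is
\begin{align}
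\gamma^{(4)}={}&-\tfrac23\gamma_1-\tfrac14\pi^2\gamma_2-\big(\tfrac43-\tfrac49\pi^2\big)\gamma_3+\big(4-\tfrac23\pi^2\big)\gamma_4+\tfrac13\pi^2(\gamma_7+\gamma_8)\nonumber\\
&-\big[\big(2-\tfrac14\pi^2\big)\Tt+\tfrac1{12}\pi^2C_G\big]\big(\tfrac13\gamma_9-\gamma_{10}\big)+\tfrac43\gamma_{11}+\gamma_0 .
\label{four}
\end{align}
This satisfies all six conditions, in both their rational and their $\pi^2$ terms.

The term $\gamma_0$ was not computed in Ref.~\cite{GJPS}. It follows from Eq.~\eqref{Lam} at $Y=0$, which is ordinary $F$-extremisation and has been applied to particular theories in Refs.~\cite{Jaf,special}. To state the general result, let Str be the symmetrised trace and define
\begin{gather}
\tr(C_R^nR_AR_B)=T_n\delta_{AB},\qquad d_{ABC}=\mathrm{Str}(R_AR_BR_C),\qquad d_{ACD}d_{BCD}=d_2\delta_{AB},\nonumber\\
E_n=\mathrm{Str}(C_R^nR_AR_BR_C)R_AR_BR_C,\qquad X_R=\mathrm{Str}(R_AR_BR_CR_D)R_AR_BR_CR_D .
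\end{gather}
We define $X_G$ like $X_R$, with the trace taken in the adjoint representation. Solving $\cP(\gamma)=0$ with $\cP_4$ from Appendix B gives
\begin{align}
\gamma_0={}&2\big(2C_R^2+\Tt C_R\big)^2-4\big(2T_2+\Tt T_1-d_2\big)C_R\nonumber\\
&+\pi^2\Big\{\tfrac{22}3C_R^4+\big(3\Tt-9C_G\big)C_R^3+\big(\Tt^2-\tfrac{13}6\Tt C_G+\tfrac{10}3C_G^2+2T_1\big)C_R^2\nonumber\\
&\qquad+\big[\tfrac14\Tt^3-\tfrac14\Tt^2C_G+\tfrac5{36}\Tt C_G^2-\tfrac59C_G^3+\big(\tfrac32\Tt-\tfrac56C_G\big)T_1+2T_2\big]C_R\nonumber\\
&\qquad+\tfrac23(X_R+X_G)+\big(\tfrac83C_R+\Tt-\tfrac23C_G\big)E_0+\tfrac43E_1\Big\}.
\label{gzero}
\end{align}
As a check, take $SU(N)$ with a fixed number of fundamentals. At large $N$ we have $C_R=N$, $C_G=-\Tt=2N$ and $X_G=\frac13N^4$. The $N^4$ terms then cancel, as expected in a vector model.\footnote{The planar contributions to some of these invariants were computed in Ref.~\cite{JL}. After the same change of overall sign, the coefficients of $T_RC_R^3$ and $T_R^2C_R^2$ found there agree with ours. Others, such as that of $C_R^4$, do not, and we have not traced the differences diagram by diagram.}

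The $a$-function at this order also becomes simple. Setting $\xi=\gamma$ in Eq.~\eqref{Lam} turns Eq.~\eqref{exactA} into $A=F-\gamma\cdot\pa F+\Theta(\gamma)\circ\beta_Y$. At next-to-leading order this reads
\begin{equation}
\tfrac{24}{\pi^2}A=\text{const}+6\,\tr\big[\gamma(1+\cL)\gamma\big]-16\,\tr\,\gamma^3+\tilde a\,\beta_Y\circ\beta_{\Yb},
\end{equation}
where the number $\tilde a$ multiplies the usual ambiguity of an $a$-function. This single expression replaces the fourteen next-to-leading structures of Ref.~\cite{GJPS}.

Finally we test Eq.~\eqref{Lam} at six loops in the ungauged theory, where $\cP(t)=t-2t^2+\frac{\pi^2}3t^3+\dots$. The graphs built entirely from two-loop self-energy insertions contribute $h_1B_1+h_2B_2+h_3B_3$ to $\gamma^{(6)}$, with
\begin{equation}
B_1=[Y_{2(2)}^2],\qquad B_2=[Y_{2(2)}Y_{2(3)}],\qquad B_3=[\gamma_{1(2)}].
\end{equation}
Writing $B_0=\frac12\{Y_2,\gamma_1\}$, the corresponding part of $\cP(\gamma)$ is $\sum_ih_iB_i+\frac89B_0+\frac{\pi^2}{81}Y_2^3$.

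There are two vacuum graphs of this type, $\tr\,Y_2^3$ and $\tr(Y_2\gamma_1)$. Taking Hermitian parts, the $\Lambda$ term supplies
\begin{equation}
Y_2^3+3B_1,\qquad B_0+B_2,\qquad B_0+3B_3 .
\end{equation}
The $\Theta$ term supplies the last of these again, together with
\begin{equation}
Y_2^3+3B_0,\qquad B_1+3B_3,\qquad B_0+B_1+2B_2 .
\end{equation}
All six are annihilated by the linear form which takes the values $(3,-1,-1,1,\frac13)$ on $(Y_2^3,B_0,B_1,B_2,B_3)$. Eq.~\eqref{Lam} therefore predicts
\begin{equation}
h_1-h_2-\tfrac13h_3=\tfrac1{27}\pi^2-\tfrac89 .
\end{equation}
The direct calculation in Appendix B gives $h_1=\frac1{27}\pi^2-\frac29$, $h_2=-\frac29$ and $h_3=\frac83$, in agreement.

\section{Conclusions}

We have shown that the RG flow of a general $\cN=2$ Chern-Simons-matter theory is, to all orders, a gradient flow with a Hermitian metric. The potential is the localised free energy, evaluated at the running anomalous dimension and corrected by a Lagrange multiplier term. The anomalous dimension itself is tied to the matrix model by Eq.~\eqref{Lam} at every value of the couplings. This relation goes beyond the general gradient formula, as the four conditions in Eq.~\eqref{new} show, and it has led to the complete four-loop result in Eqs.~\eqref{four} and \eqref{gzero}. The proof applies unchanged to a semisimple gauge group, with parity reversing all the levels.

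The argument is perturbative and rests on the assumption stated in Section 2. We make no claim about convergence, or about the positivity of $T$ at strong coupling. It would be interesting to know whether there is a scheme in which $\Theta$ vanishes, so that $A$ is exactly the Legendre transform of $F$, and how far $T$ is from being K\"ahler. One might also look for a similar proof of the four-dimensional $\Lambda$-equation of Refs.~\cite{JO13,JP14}.

\appendix

\section{Conventions}

On the sphere we follow Ref.~\cite{HHL}. We use a left-invariant frame, with $de^3=2e^1\wedge e^2$ and its cyclic permutations, and Dirac matrices with $\Gamma^{12}=i\Gamma^3$. The Killing spinors are constant in this frame and satisfy $\nabla_\mu\varepsilon=\frac i2\Gamma_\mu\varepsilon$. The variation of the background vector multiplet with parameter $\varepsilon$ includes
\begin{gather}
\delta b_\mu=\tfrac i2\bar\lambda\Gamma_\mu\varepsilon,\qquad\delta\sigma=-\tfrac12\bar\lambda\varepsilon,\qquad\delta\bar\lambda=0,\nonumber\\
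\delta\lambda=\big(\tfrac12\Gamma^{\mu\nu}b_{\mu\nu}-D-\sigma+i\Gamma^\mu D_\mu\sigma\big)\varepsilon,
\end{gather}
where $b_{\mu\nu}$ is the field strength. There are similar formulae for the parameter $\bar\varepsilon$. We define $Q$ and $\bar Q$ by $\Gamma^3\varepsilon=-\varepsilon$ and $\Gamma^3\bar\varepsilon=\bar\varepsilon$.

The $SU(2)$-invariant backgrounds are those with constant frame components. Neutrality under the rotation and R-transformation in $\{Q,\bar Q\}$ removes $b_1$, $b_2$, the auxiliary fields of $Y$ and $\Yb$, and one component of each spinor. This leaves $b_\mu=b\,e^3_\mu$, for which $b_{12}=2b$.

The combination $\sigma+ib=i\phi$ is then invariant. It is the parameter of the gauge transformation to which $\{Q,\bar Q\}$ reduces on this family. Up to a commutator $[b,\sigma]$, the gaugino variation is proportional to $D+\sigma+2ib=iu$.

We normalise the supercharges so that $\{Q,\bar Q\}Y=\phi*Y$. We normalise the fermionic modes by $\psi=\bar QY$, $\bar\psi=Q\Yb$, $\lambda=\bar Q\varphi$ and $\bar\lambda=Q\varphi$. Then $Q\lambda-\bar Q\bar\lambda=2cu$ with $c\ne0$. The rest of Eq.~\eqref{alg} follows from chirality, $QY=\bar Q\Yb=0$, together with $Q^2=\bar Q^2=0$ and $\{Q,\bar Q\}=\delta_\phi$.

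\section{Integrals}

\paragraph{The matrix integral.}
Set $s_A=-iv_A$ and $s=s_AR_A$ in Eq.~\eqref{loc}. Then $\cP(t)$ is the part even in $k$ of the normalised average of $p(t+s)$, where
\begin{equation}
p(x)=(1-2x)\frac{\tan\pi x}\pi=(1-2x)\big(x+\tfrac{\pi^2}3x^3+\tfrac{2\pi^4}{15}x^5+\tfrac{17\pi^6}{315}x^7+\dots\big).
\end{equation}
The Gaussian propagator is $\langle s_As_B\rangle=\nu\delta_{AB}$ with $\pi^2\nu^2=-(8\pi k)^{-2}$, which is $-1$ in our units. At $t=0$ the remaining weight is $e^I$, where
\begin{equation}
I=\tfrac{\pi^2}2\alpha\,s_As_A-\tfrac{\pi^2}3\tr\,s^3+\pi^4\big(\tfrac1{24}\tr-\tfrac1{180}\tr_{\rm ad}\big)s^4-\tfrac{\pi^4}{15}\tr\,s^5
+\pi^6\big(\tfrac1{90}\tr-\tfrac1{2835}\tr_{\rm ad}\big)s^6+\dots
\end{equation}
and $\alpha=\frac12T_R-\frac13C_G$. The Gaussian moments $\langle s^{2n}\rangle=\nu^nm_{2n}$ are $m_2=C_R$ and
\begin{gather}
m_4=3C_R^2-\tfrac12C_GC_R,\qquad m_6=15C_R^3-\tfrac52C_Gm_4,\nonumber\\
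m_8=105C_R^4-7C_Gm_6-\tfrac{35}{12}C_G^2m_4+7X_G .
\end{gather}
They follow on expanding in $\nu$ a consequence of Weyl's character formula: with the extra weight ${\det}_{\rm ad}^{1/2}[\sinh(s/2)/(s/2)]$, the normalised Gaussian average of $e^s$ is $e^{\nu C_R/2}$.

At order $\nu^2$ the average of $p(s)$ is $2\alpha C_R+\frac23m_4$, and that of $p'(s)$ is $-\pi^2(\alpha C_R+\frac23m_4)$. The term $-\pi^2\tr(ts^2)$ in the exponent, contracted with $-2s^2$ in $p$, gives $-4\tr(tR_AR_B)R_AR_B$. These are the terms displayed in Eq.~\eqref{Pexp}.

The term $\cP_4$ collects the connected averages of total degree eight in $s$. For an invariant polynomial $I_n$ of degree $n$, Wick's theorem gives
\begin{equation}
\langle s^2I_n\rangle_c=\frac{n\nu C_R\langle I_n\rangle}{\dim G},\qquad
\langle s^4I_4\rangle_c=\nu^4(\pa_A\pa_B\pa_C\pa_DI_4)R_AR_BR_CR_D+\frac{8\langle s^4\rangle\langle I_4\rangle}{\dim G}.
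\end{equation}
Also, within an invariant average, one contraction inside $s^5$ gives $\nu(10C_R-\frac52C_G)s^3$. Using these rules we obtain
\begin{align}
-\cP_4=4d_2C_R+\pi^2\Big\{&2\alpha^3C_R+2\alpha^2m_4+\tfrac45\alpha m_6+\tfrac{34}{315}m_8+\kappa_4\big(24\alpha C_R+\tfrac{16}3m_4\big)+12\kappa_6C_R\nonumber\\
&+\tfrac23X_R-\tfrac4{45}X_G+\big(2\alpha+\tfrac83C_R-C_G\big)E_0+\tfrac43E_1\Big\}.
\end{align}
Here $\kappa_n$ is the Gaussian average of the degree $n$ term of $I$, divided by $\pi^n\nu^{n/2}\dim G$:
\begin{equation}
\kappa_4=\tfrac18T_1-\tfrac1{48}C_GT_R-\tfrac1{72}C_G^2,\qquad
\kappa_6=\tfrac16T_2-\tfrac1{12}C_GT_1+\tfrac1{72}C_G^2T_R-\tfrac1{324}C_G^3 .
\end{equation}

\paragraph{Self-energy insertions.}
After the $D$-algebra these graphs reduce to scalar sunset integrals. In $d=3-\epsilon$, the sunset with propagator powers $1+n_r\epsilon$ and unit external momentum is
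\begin{equation}
J_{n_1n_2n_3}\propto\frac{\Gamma\big((n+1)\epsilon\big)}{\Gamma\big(\frac32-(n+\frac32)\epsilon\big)}
\prod_{r=1}^3\frac{\Gamma\big(\frac12-(n_r+\frac12)\epsilon\big)}{\Gamma(1+n_r\epsilon)},\qquad n=n_1+n_2+n_3 .
\end{equation}
We normalise so that $J\equiv J_{000}=1/\epsilon$, which does not change $\gamma$ in minimal subtraction. To the order needed,
\begin{gather}
J_{100}=\tfrac1{2\epsilon}\big[1+2\epsilon+(10-\tfrac13\pi^2)\epsilon^2\big],\qquad
J_{200}=\tfrac1{3\epsilon}\big[1+4\epsilon+(28-\tfrac23\pi^2)\epsilon^2\big],\nonumber\\
J_{110}=\tfrac1{3\epsilon}\big[1+4\epsilon+(28-\pi^2)\epsilon^2\big].
\end{gather}

The kinetic term of the effective action is $\bar\Phi(1+\Sigma)\Phi$, with $\Sigma=\frac13Y_2J$ at two loops. Each insertion on an internal line contributes $-\Sigma$. At $L$ loops $\gamma$ is $L/2$ times the simple pole of $\Sigma$ after subtraction of subdivergences, a rule which reproduces Eq.~\eqref{two}. The results are
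\begin{equation}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|l|c}
&\text{weight}&\text{subtracted integral}&\text{simple pole}\\\hline
\gamma_1&-\frac13&JJ_{100}-\frac1\epsilon J&1\\
B_1&\frac19&J^2J_{200}-\frac2\epsilon JJ_{100}+\frac1{\epsilon^2}J&\frac19\pi^2-\frac23\\
B_2&\frac19&J^2J_{110}-\frac2\epsilon JJ_{100}+\frac1{\epsilon^2}J&-\frac23\\
B_3&\frac13&JJ_{100}J_{200}-\frac1\epsilon JJ_{100}+\big(\frac1{2\epsilon^2}-\frac1\epsilon\big)J&\frac83
\end{array}
\end{equation}
Multiplying each weight by its simple pole and by $L/2$ gives the values of $g_1$, $h_1$, $h_2$ and $h_3$ quoted in Section 4.

\end{document}
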